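\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bS}{\mathbb S}
\newcommand{\bI}{\mathbb I}
\newcommand{\bM}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ne}{\nabla_{\eta}}

\begin{document}

\title[Free boundary problem of the FNS with bounded density]{Well-posedness of the free boundary problem of the full compressible Navier--Stokes equations in 3D with merely bounded density}
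\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a viscous, heat-conducting gas surrounded by vacuum in three dimensions, with zero temperature on the free boundary. We prove local existence, uniqueness and continuous dependence for every bounded nonnegative initial density of positive mass, in any bounded $C^{1,\beta}$ domain or periodic layer, with $u_0\in H^1$ and $\sqrt{\rho_0}\theta_0\in L^2$. No continuity, decay rate or compatibility condition is required. Solutions with small energy and zero angular momentum are global and decay exponentially, whereas a global solution with nonzero angular momentum cannot keep a bounded diameter. For every $\gamma>1$, the entropy is bounded at positive times exactly when $\rho_0^{\gamma-1}$ is comparable to the distance to the boundary. This extends the local theory of Liu and Yuan [arXiv:1802.00127].
\end{abstract}

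\maketitle

\section{Introduction}

A viscous, heat-conducting gas which fills a moving domain $\Omega(t)$ and is surrounded by vacuum obeys
\begin{equation}\label{FNS}
\left\{
\begin{aligned}
&\rho_t+\dv(\rho u)=0 &&\text{in }\Omega(t),\\
&\rho(u_t+u\cdot\nabla u)+\nabla p=\dv\bS(\nabla u) &&\text{in }\Omega(t),\\
&c_v\rho(\theta_t+u\cdot\nabla\theta)+p\dv u=\bS(\nabla u):\nabla u+\kappa\Delta\theta &&\text{in }\Omega(t),\\
&\theta=0,\quad(\bS(\nabla u)-p\bI)n=0,\quad\mathcal V(\Gamma(t))=u\cdot n &&\text{on }\Gamma(t)=\partial\Omega(t),\\
&(\rho,\rho u,\rho\theta)|_{t=0}=(\rho_0,\rho_0u_0,\rho_0\theta_0) &&\text{in }\Omega=\Omega(0).
\end{aligned}
\right.
\end{equation}
Here $\rho,u,\theta$ are the density, velocity and temperature, $n$ is the outer normal, and $\mathcal V$ is the normal velocity of the boundary. The viscous stress, the pressure and the entropy are
\[
\bS(L)=\mu(L+L^\top)+\lambda(\tr L)\bI,\qquad p=R\rho\theta,\qquad S=c_v\log\frac{\theta}{\rho^{\gamma-1}},
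\]
where $\mu$, $2\mu+3\lambda$, $\kappa$, $R$ are positive constants, $\gamma>1$ and $c_v=R/(\gamma-1)$. We write $d$ for the distance to $\Gamma=\partial\Omega$.

Free boundary problems for viscous gases with positive density go back at least to Solonnikov and Tani \cite{ST}. For a density vanishing on the boundary, Liu \cite{Liu1} treated spherically symmetric heat-conducting flows. Liu and Yuan \cite{LY} removed the symmetry and proved local existence and uniqueness for \eqref{FNS} in the slab $\mathbb T^2\times(0,1)$. They require $u_0,\theta_0\in H^3$, compatibility conditions up to the second time derivatives, $\partial_n\theta_0<0$, a power-like decay of $\rho_0$, and bounds on up to three derivatives of $\rho_0$. One of these bounds is $\nabla\rho_0\in L^3$, which for the bounded-entropy profile $\rho_0=d^{1/(\gamma-1)}$ means $\gamma<5/2$. Gui, Wang and Wang \cite{GWW} avoided the strong compatibility conditions for isentropic flows by using conormal Sobolev spaces of high order. Chen, Huang, Wang and Wei \cite{CHWW} used such spaces for the full system under the physical vacuum condition. Later, Liu and Yuan \cite{LY2} proved a Hopf lemma for classical solutions. They deduced that, among power profiles $d^\alpha$, only $\alpha=1/(\gamma-1)$ gives bounded entropy. Global solutions in spherical symmetry are constructed in \cite{Liu2,LY3}.

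More is known without a free boundary. Cho and Kim \cite{CK} constructed local solutions with vacuum under compatibility conditions, and Huang and Li \cite{HL} obtained global solutions of small energy. Li and Zheng \cite{LZ} removed the compatibility conditions for $u_0\in H^1_0$, $\sqrt{\rho_0}\theta_0\in L^2$ and $\rho_0\in W^{1,q}$, $q>3$. The study of discontinuous densities was developed by Hoff \cite{H97,H02,H06}. There the velocity need not be Lipschitz, and uniqueness was first obtained for linear barotropic pressures or under extra regularity \cite{H06,DFP,DM}. For heat-conducting fluids with discontinuous densities see \cite{FM}. Uniqueness for bounded densities in two dimensions, and for Hoff-type data in three, is the subject of the recent preprints \cite{PV} and \cite{U26}. We have not compared our stability argument with theirs in detail, and we claim no priority for uniqueness in those settings.

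The purpose of this paper is to remove every assumption on the density profile in \eqref{FNS} except boundedness. The density may be discontinuous, it may vanish on any set of less than full measure, and it need not vanish on $\Gamma$. We know of no earlier well-posedness result for this free boundary problem with such densities. We also obtain global solutions without symmetry, and we determine which profiles give bounded entropy at positive times.

The proof rests on two observations. First, the condition $\theta=0$ forces the pressure to vanish on $\Gamma(t)$ at a H\"older rate, however rough the density is. The rough part of the velocity is a multiple of $\nabla\Delta^{-1}p$, as in \cite{H02,DFP}, and this potential is then $C^{1,\beta}$ up to $\Gamma(t)$ \emph{from the vacuum side}. Consequently the free boundary stays $C^{1,\beta}$ and $\dv u$ stays bounded, although $\nabla u$ need not be bounded. Second, two solutions can be compared through their relative deformation gradient, even when neither flow is Lipschitz. The resulting inequality is closed by the method of Yudovich \cite{Y}, with singular time weights as in \cite{LZ}.

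Section 2 contains the Lagrangian formulation and the results. Section 3 collects linear estimates, and Section 4 gives the a priori estimates. Local well-posedness is proved in Section 5, the global results in Section 6, and the results on the entropy in Section 7.

\section{Results}

\subsection{Lagrangian formulation}
Let $\eta$ be the flow map, $v=u\circ\eta$ and $\Theta=\theta\circ\eta$. Put
\[
\eta=\Id+\int_0^tv\,ds,\qquad F=\nabla\eta,\qquad J=\det F,\qquad \Ne f=\nabla f\,F^{-1},\qquad L=\Ne v .
\]
The continuity equation is solved by $\rho\circ\eta=\rho_0/J$. With $p=R\rho_0\Theta/J$ and $\Sigma=\bS(L)-p\bI$, the remaining equations and the stress condition become
\begin{align}
\int\rho_0v_t\cdot\phi+\int J\,\Sigma:\Ne\phi&=0,\label{mom}\\
c_v\int\rho_0\Theta_t\psi+\kappa\int J\,\Ne\Theta\cdot\Ne\psi&=\int J(\Sigma:L)\psi,\qquad \Theta=\psi=0\text{ on }\Gamma.\label{heat}
\end{align}
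Unmarked integrals are over $\Omega$, and $\|\cdot\|_r$ is the $L^r$ norm. We set
\[
|f|_\rho=\|\sqrt{\rho_0}f\|_2,\qquad\|f\|_\eta^2=\|f\|_2^2+\|\Ne f\|_2^2 ,
\]
and $a\simeq b$ means that $a/b$ lies between two positive constants. Suprema of measurable functions are essential suprema.

\subsection{The reference domain and the solution class}
The domain $\Omega$ is either a bounded connected $C^{1,\beta}$ domain in $\bM=\mathbb R^3$, or a layer between two disjoint $C^{1,\beta}$ graphs in $\bM=\mathbb T^2\times\mathbb R$. Decreasing $\beta$ if necessary, we assume $0<\beta\le1/4$. The energy functional is
\begin{align*}
N_t[f]^2&=\sup_{0<s\le t}\big(s\|f\|_\eta^2+s^2|f_t|_\rho^2\big)+\int_0^t\big(\|f\|_\eta^2+s^2\|f_t\|_\eta^2\big)\,ds,\\
\cE_T(v,\Theta)&=\sup_{0<t\le T}\big(t^{-1/2}N_t[v]+|\Theta(t)|_\rho\big)+N_T[\Theta].
\end{align*}

\begin{Def}\label{def}
A \emph{solution} on $[0,T]$ is a pair $v,\Theta\in H^1_{\rm loc}((0,T];W^{1,12/7}(\Omega))$, with $v\in L^1(0,T;W^{1,12/7})$, $\Theta\ge0$ and $\Theta|_\Gamma=0$, such that:
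\begin{enumerate}
\item[(a)] each $\eta(t)$ is a homeomorphism of $\overline\Omega$ onto its image $\overline{\Omega(t)}$, $F\in L^\infty(0,T;L^{12})$ and $J\simeq1$;
\item[(b)] $\Omega(t)=\zeta(t,\Omega)$ for a family of diffeomorphisms $\zeta\in C([0,T];C^{1,\beta}(\overline\Omega))$ with $\zeta=\eta$ on $\Gamma$;
\item[(c)] $\cE_T(v,\Theta)<\infty$, and $|v(t)-u_0|_\rho+|\Theta(t)-\theta_0|_\rho\to0$ as $t\to0$;
\item[(d)] for a.e.\ $t$, \eqref{mom} and \eqref{heat} hold for all test functions in $W^{1,12/7}(\Omega)$ with finite norm $\|\cdot\|_\eta$.
\end{enumerate}
\end{Def}
For such a solution, $\dv(\bS(\nabla u)-p\bI)$ and $\Delta\theta$ belong to $L^2(\Omega(t))$ for a.e.\ $t$. Thus the momentum and temperature equations hold almost everywhere.

\subsection{Main theorems}
We assume only that $\rho_0\ge0$, $\theta_0\ge0$ and
\begin{equation}\label{data}
\|\rho_0\|_\infty+\|\rho_0\|_1^{-1}+\|u_0\|_{H^1}+\|\sqrt{\rho_0}\theta_0\|_2\le M_0<\infty .
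\end{equation}
Unless stated otherwise, constants depend only on $\Omega$, $\beta$, the physical constants and $M_0$.

\begin{Thm}\label{thm1}
There is $T>0$ such that every datum satisfying \eqref{data} has a solution on $[0,T]$. It satisfies $2/3\le J\le3/2$ and
\[
\cE_T(v,\Theta)+\int_0^T\Big(\|\dv u\|_\infty+\sup_{r\ge2}\frac{\|\nabla u\|_r}{r}+\|v\|_{C^{1,\beta}(\Gamma)}\Big)dt\le C .
\]
Two solutions with the same data coincide on their common interval of existence. If data satisfying \eqref{data} converge in the sense that
\begin{equation}\label{conv}
\rho_0^n\to\rho_0\ \text{ in }L^1,\qquad\sqrt{\rho_0^n}\,(u_0^n,\theta_0^n)\to\sqrt{\rho_0}\,(u_0,\theta_0)\ \text{ in }L^2,
\end{equation}
then $(v^n,\Theta^n)\to(v,\Theta)$ in $L^2(\tau,T;H^1(\Omega))$ for every $\tau>0$.
\end{Thm}

A Galilean transformation makes the total momentum vanish. Let $E_0=\int\rho_0(\frac12|u_0|^2+c_v\theta_0)$. Let $\mathbf a_0=\int\rho_0\,x\times u_0$ if $\bM=\mathbb R^3$, and put $\mathbf a_0=0$ for a periodic layer.

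\begin{Thm}\label{thm2}
Assume \eqref{data} and $\int\rho_0u_0=0$.
\begin{enumerate}
\item[(i)] There is $\varepsilon_0>0$ such that, if $\mathbf a_0=0$ and $E_0\le\varepsilon_0$, the solution exists for all time and
\[
\|v\|_\eta+\|\Theta\|_\eta+|v_t|_\rho+|\Theta_t|_\rho\le Ce^{-ct}\qquad\text{for a.e. }t\ge1.
\]
Moreover, $\eta(t)$ converges as $t\to\infty$, uniformly on $\overline\Omega$ and in $C^{1,\beta}(\Gamma)$.
\item[(ii)] If $\mathbf a_0\ne0$, every global solution satisfies $\sup_{s\le t}\operatorname{diam}\Omega(s)\ge c\,t^{1/5}$, with $c>0$ depending on the data.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{thm3}
Consider the solution of Theorem \ref{thm1}, or that of Theorem \ref{thm2}(i) on any finite interval $[0,T]$. Assume $\rho_0\theta_0\not\equiv0$ and let $0<\tau<T$.
\begin{enumerate}
\item[(i)] $\inf_{[\tau,T]\times\Omega}\Theta/d>0$, and $-\infty<\partial_n\theta<0$ on $\Gamma(t)$ for a.e.\ $t$.
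\item[(ii)] Let $\rho_0>0$ a.e. Then $S\circ\eta\in L^\infty((\tau,T)\times\Omega)$ if and only if $\rho_0\simeq d^{1/(\gamma-1)}$ a.e.\ in $\Omega$.
\item[(iii)] If $\rho_0\simeq d^{1/(\gamma-1)}$ and the initial entropy is bounded, then $S\circ\eta$ is bounded below on $(0,T)\times\Omega$. It is also bounded above there if $L\in L^\infty(0,T;L^q)$ for some $q>6$.
\end{enumerate}
\end{Thm}

\begin{Rem}
The data of \cite{LY} satisfy \eqref{data}, and the solutions of \cite{LY} satisfy Definition \ref{def}, so they coincide with ours. The requirements of \cite{LY} that $\rho>0$ in $\Omega(t)$ and $\rho=0$ on $\Gamma(t)$ are inherited from $\rho_0$. The positivity of $\theta$ and the sign of $\partial_n\theta$ are now conclusions. Parts (i) and (ii) of Theorem \ref{thm3} extend the corresponding statements of \cite{LY2} from classical solutions and power profiles to all bounded profiles. After a time shift, they give solutions with bounded entropy for every $\gamma>1$.
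\end{Rem}

\begin{Rem}
For small energy, there is thus a global solution of bounded diameter if and only if $\mathbf a_0=0$. We do not decide whether global solutions exist when $\mathbf a_0\ne0$. Nor do we derive from the data alone an upper bound for the entropy that is uniform as $t\to0$.
\end{Rem}

\section{Preliminaries}

\subsection{Korn's inequality and elliptic estimates}\label{sec-ell}
Let $\eta$ be as in Definition \ref{def}. Since $12>3$, the change of variables formula holds for $\eta(t)$ \cite{MM}. The rows of $\cof F\in L^6$ are divergence free. Integration by parts and smooth approximation then show that $f\mapsto f\circ\eta^{-1}$ maps $\{f\in W^{1,12/7}:\|f\|_\eta<\infty\}$ onto $H^1(\Omega(t))$, carries $\Ne$ to $\nabla$, and preserves zero traces. In particular the Sobolev and Poincar\'e inequalities hold for $\|\cdot\|_\eta$. Also $F^{-1}\in L^6$, and
\begin{equation}\label{kin}
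F_t=LF,\qquad J_t=J\tr L,\qquad(\Ne f)_t=\Ne f_t-\Ne f\,L .
\end{equation}

Let $\cD_\delta=\{\zeta(\Omega):\|\zeta-\Id\|_{C^{1,\beta}(\bM)}\le\delta\}$. Let $\mathcal R$ be the space of infinitesimal rigid motions of $\bM$; in the periodic case these are the constants. We use the following classical facts on a domain $D\in\cD_{\delta_0}$; see \cite{Ci} and \cite{ADN,GM,Shen}. Korn's inequality states that $\inf_{\mathbf r\in\mathcal R}\|h-\mathbf r\|_{H^1}\le C\|\nabla h+\nabla h^\top\|_2$. Next, suppose $h\in H^1(D)$ satisfies
\[
\int_D\bS(\nabla h):\nabla\phi=\int_D(f\cdot\phi+\mathbb F:\nabla\phi)+\int_{\partial D}b\cdot\phi\qquad\text{for all }\phi\in H^1(D).
\]
Then
\begin{align}
\|\nabla h\|_q&\le C\big(\|f\|_{3q/(q+3)}+\|\mathbb F\|_q+\|h\|_{H^1}\big)\qquad(b=0,\ 6\le q\le12),\label{Lq}\\
\|h\|_{C^{1,\beta}}&\le C\big(\|f\|_4+\|\mathbb F\|_{C^\beta}+\|b\|_{C^\beta}+\|h\|_{H^1}\big).\label{Sch}
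\end{align}
The same estimates hold for the Laplacian with zero Dirichlet data. We fix $\delta_0>0$, independent of $M_0$, so small that the constants are uniform over $\cD_{\delta_0}$. This follows by pulling back to $\Omega$ and absorbing the perturbation.

A flow is called \emph{admissible} if $\Omega(t)\in\cD_{\delta_0}$ and $1/2\le J\le2$. For an arbitrary solution the same estimates hold with constants depending on the solution, by Definition \ref{def}(b) and the compactness of $[0,T]$.

Put $\cA(f,\phi)=\int J\,\bS(\Ne f):\Ne\phi$. For an admissible flow,
\begin{equation}\label{Korn}
\|f\|_\eta^2\le C\big(\cA(f,f)+|f|_\rho^2\big),
\end{equation}
and the last term can be omitted if $\int\rho_0f\cdot\mathbf r(\eta)=0$ for all $\mathbf r\in\mathcal R$. Indeed, write $f=\mathbf r(\eta)+f'$ with $\|f'\|_\eta^2\le C\cA(f,f)$. A rigid motion of unit norm is smaller than $\varepsilon$ only on a set of measure $O(\varepsilon)$. Since $\rho_0\le M_0$ and $\int\rho_0\ge M_0^{-1}$, this gives $\|\mathbf r(\eta)\|_\eta\le C|\mathbf r(\eta)|_\rho$. Finally $|\mathbf r(\eta)|_\rho\le|f|_\rho+|f'|_\rho$, and $|\mathbf r(\eta)|_\rho\le|f'|_\rho$ in the orthogonal case.

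\subsection{A rough pressure which vanishes on the boundary}

\begin{Lem}\label{key}
Let $D\in\cD_{\delta_0}$, let $p$ be measurable with $|p|\le A\operatorname{dist}(\cdot,\partial D)^\beta$, and let $u\in H^1(D)$ satisfy
\[
\int_D(\bS(\nabla u)-p\bI):\nabla\phi=\int_Df\cdot\phi\qquad\text{for all }\phi\in H^1(D).
\]
Then
\begin{multline*}
\|\dv u\|_\infty+\sup_{r\ge2}\frac{\|\nabla u\|_r}r+\|u\|_{C^{1,\beta}(\partial D)}+\sup_{y\in D,\ y_0\in\partial D}\frac{|u(y)-u(y_0)|}{|y-y_0|}\\
\le C\big(A+\|f\|_4+\|u\|_{H^1}\big).
\end{multline*}
\end{Lem}

\begin{proof}
Extend $p$ by zero; in the periodic case regard it as a periodic function on $\mathbb R^3$. Let $\mathcal N$ be the Newtonian kernel $-1/(4\pi|y|)$, cut off smoothly so as to be supported in $|y|<1/2$. Then $\Delta\mathcal N=\delta+\mathsf k$ with $\mathsf k\in C_c^\infty$. Put $z=(2\mu+\lambda)^{-1}\nabla\mathcal N*p$. As $z$ is a gradient,
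\begin{equation}\label{z}
(2\mu+\lambda)\dv z=p+\mathsf k*p,\qquad\dv(\bS(\nabla z)-p\bI)=\nabla\mathsf k*p\quad\text{in }\bM .
\end{equation}
Thus $\|\dv z\|_\infty\le CA$. The Calder\'on--Zygmund theorem \cite{St} gives $\|\nabla z\|_r\le CrA$ for $r\ge2$.

If $y\notin D$, then $|p(x)|\le A|x-y|^\beta$ for all $x$. For $y\notin\overline D$ this gives
\[
|\nabla z(y)|\le CA\int_{|x|<1}|x|^{\beta-3}dx\le CA,\qquad|\nabla^2z(y)|\le CA\operatorname{dist}(y,\partial D)^{\beta-1}.
\]
Integrating the second bound along paths which leave the boundary transversally, we get $\|z\|_{C^{1,\beta}(\bM\setminus D)}\le CA$. Since $z$ is continuous, its trace on $\partial D$ obeys the same bound. The exterior traction $b=\bS(\nabla z)^{\rm ext}n$ satisfies $\|b\|_{C^\beta}\le CA$.

Test the second identity in \eqref{z} with $\phi\in C_c^\infty(\bM)$ and integrate by parts in the exterior of $D$. We find that $h=u-z$ satisfies
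\[
\int_D\bS(\nabla h):\nabla\phi=\int_D(f+\nabla\mathsf k*p)\cdot\phi-\int_{\partial D}b\cdot\phi .
\]
By \eqref{Sch}, $\|h\|_{C^{1,\beta}(\overline D)}\le C(A+\|f\|_4+\|u\|_{H^1})$. This proves the first three bounds.

For the last one, let $s=|y-y_0|$ and split the integral for $z(y)-z(y_0)$. The region $|x-y_0|<2s$ contributes at most $CAs$. Elsewhere the difference of the kernels is at most $Cs|x-y_0|^{-3}$, while $|p(x)|\le A|x-y_0|^\beta$. So this part is also at most $CAs$.
\end{proof}

\subsection{The linear parabolic problem}
We call a flow of $C^{1,\beta}$ diffeomorphisms \emph{regular} if $\int_0^Tt^{7/8}\|\eta_t\|_{C^{1,\beta}(\overline\Omega)}^2dt<\infty$. In the next lemma, either $V=H^1(\Omega;\mathbb R^3)$ and $\cA$ is as above, or $V=H^1_0(\Omega)$ and $\cA(f,\phi)=\kappa c_v^{-1}\int J\Ne f\cdot\Ne\phi$. The dual norm of $\|\cdot\|_\eta$ is denoted by $\|\cdot\|_*$.

\begin{Lem}\label{lin}
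Let $T\le1$ and $\inf\rho_0>0$. Let $\eta$ be regular and admissible, and put $B=\Ne\eta_t$. Let $f_0\in L^2$ and $\ell,\,t\ell_t\in L^2(0,T;V^*)$. Then
\[
\langle\rho_0f_t,\phi\rangle+\cA(f,\phi)=\ell(\phi)\quad(\phi\in V),\qquad f(0)=f_0,
\]
has a unique solution $f\in L^2(0,T;V)\cap C([0,T];L^2)$. It satisfies $N_T[f]<\infty$, $\rho_0f_{tt}\in L^2_{\rm loc}((0,T];V^*)$ and $f_t\in C((0,T];L^2)$. With $C$ independent of $\inf\rho_0$,
\begin{equation}\label{linest}
N_t[f]^2\le C\int_0^t\Big(\|f\|_\eta^2+\|\ell\|_*^2+s^2\|\ell_t\|_*^2+s^2\big\||B||\Ne f|\big\|_2^2\Big)ds .
\end{equation}
\end{Lem}

\begin{proof}
The time derivative $\cA'$ of the form satisfies $|\cA'(f,\phi)|\le C\int|B||\Ne f||\Ne\phi|$. Differentiate the equation in time and test with $t^2f_t$:
\[
\tfrac12\tfrac d{dt}\big(t^2|f_t|_\rho^2\big)+t^2\cA(f_t,f_t)=t|f_t|_\rho^2+t^2\big(\ell_t(f_t)-\cA'(f,f_t)\big).
\]
The equation itself, tested with $f_t$, gives $t|f_t|_\rho^2\le Ct\|f_t\|_\eta(\|f\|_\eta+\|\ell\|_*)$. By \eqref{Korn} and Young's inequality, $t^2|f_t|_\rho^2$ and $\int_0^ts^2\|f_t\|_\eta^2$ are bounded by the right side of \eqref{linest}. So is $t\|f\|_\eta^2$, because
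\[
\tfrac d{dt}\big(t\|f\|_\eta^2\big)\le\|f\|_\eta^2+Ct\|f\|_\eta\big(\|f_t\|_\eta+\||B||\Ne f|\|_2\big).
\]
There is no contribution from $t=0$ if $\|f\|_\eta^2+t|f_t|_\rho^2$ is integrable.

This computation is valid for Galerkin approximations. They are bounded in $L^2(0,T;V)$ by the usual energy estimate. The last integrand in \eqref{linest} is at most $s\|B\|_\infty^2N_s[f]^2$, and $s\|B\|_\infty^2$ is integrable. Gr\"onwall's lemma therefore bounds $N_T$ along the approximations. Their weak limit is the unique energy solution and has $N_T[f]<\infty$. The equation now gives the regularity of $\rho_0f_{tt}$, which justifies the computation for $f$ itself.
\end{proof}

\section{A priori estimates}

\subsection{Elliptic estimates}
For a solution, define
\[
m=|L|+|p|,\quad g=\|\rho_0v_t\|_4+\|\Ne\Theta\|_4+\|v\|_\eta,\quad\omega=\big(1+t\|v_t\|_\eta+t^{3/2}\|\Theta_t\|_\eta\big)^{3/4}.
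\]

\begin{Lem}\label{ell}
For a solution with admissible flow, for a.e.\ $t$, all $x\in\Omega$ and all $x_0\in\Gamma$,
\begin{gather}
\|p\|_\infty+\|\tr L\|_\infty+\sup_{r\ge2}\frac{\|m\|_r}r+\|u\|_{C^{1,\beta}(\Gamma(t))}+\frac{|v(x)-v(x_0)|}{|\eta(x)-\eta(x_0)|}\le Cg,\label{g}\\
\|m\|_6\le C\big(|v_t|_\rho+\|v\|_\eta+\|\Theta\|_\eta\big),\qquad\|\Ne\Theta\|_6\le C\big(|\Theta_t|_\rho+\|m\|_4^2+\|\Theta\|_\eta\big).\label{six}
\end{gather}
If $\cE_T\le M$, then, with constants depending also on $M$ and $\max(1,T)$,
\begin{equation}\label{rates}
\begin{gathered}
\|m\|_r\le Ct^{-\frac34+\frac3{2r}}\quad(2\le r\le6),\qquad\|\Ne\Theta\|_6\le Ct^{-1},\\
g\le Ct^{-7/8}\omega,\qquad\|\Ne\Theta\|_\infty\le Ct^{-11/8}\omega,\\
\int_0^ts^{-\sigma}\omega^{8/3}ds\le C_\sigma t^{1-\sigma}\quad(0\le\sigma<1).
\end{gathered}
\end{equation}
For an arbitrary solution these bounds hold with constants depending on the solution.
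\end{Lem}

\begin{proof}
We work in $\Omega(t)$. Since $W_0^{1,4}\subset C^{1/4}$, we have $|p|\le Cg\operatorname{dist}(\cdot,\Gamma(t))^\beta$. Lemma \ref{key} gives \eqref{g}, and \eqref{Lq} gives \eqref{six}.

If $\cE_T\le M$, then
\[
\|v\|_\eta+|\Theta|_\rho+t^{1/2}\big(|v_t|_\rho+\|\Theta\|_\eta\big)+t|\Theta_t|_\rho\le C.
\]
The first line of \eqref{rates} follows from \eqref{six} by interpolation. From $\|f\|_4\le\|f\|_2^{1/4}\|f\|_6^{3/4}$ we obtain the bound on $g$, and also $\|\rho_0\Theta_t\|_4\le Ct^{-11/8}\omega$. By \eqref{g}, $\|m^2\|_4\le\|m\|_6\|m\|_{12}\le Ct^{-11/8}\omega$. Estimate \eqref{Sch} for the Laplacian now bounds $\theta$ in $C^{1,\beta}$. The last bound follows from the definition of $\cE_T$ when $\sigma=0$, and by dyadic summation in general.
\end{proof}

\subsection{Estimates of the flow map}
Fix a bounded linear extension operator $\mathrm{Ext}:C^{1,\beta}(\Gamma)\to C^{1,\beta}(\bM)$ which is also bounded in the supremum norm. From now on let $\zeta=\Id+\mathrm{Ext}((\eta-\Id)|_\Gamma)$.

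\begin{Lem}\label{flow}
There is $\delta_1>0$ such that a solution with $\int_0^Tg\,dt\le\delta_1$ satisfies $\Omega(t)=\zeta(t,\Omega)\in\cD_{\delta_0/2}$, $2/3\le J\le3/2$, and
\begin{gather}
\|\zeta(t)-\zeta(s)\|_{C^{1,\beta}}\le C\int_s^tg,\qquad\int\exp\Big(200\int_0^Tm\,dt\Big)dx\le C,\label{zeta}\\
|\eta(t,x)-\eta(t,x_0)|\simeq|x-x_0|\qquad(x\in\Omega,\ x_0\in\Gamma).\label{dist}
\end{gather}
In particular $\|F\|_{12}\le C$ and $\operatorname{dist}(\eta(t,x),\Gamma(t))\simeq d(x)$. The constants do not depend on $T$.
\end{Lem}

\begin{proof}
Suppose $\|\zeta-\Id\|_{C^{1,\beta}}\le\delta_0$ and $1/2\le J\le2$. The homeomorphisms $\eta$ and $\zeta$ agree on $\Gamma$, so by degree theory they have the same image, and the flow is admissible. On $\Gamma$ we have $v=u\circ\zeta$. Hence \eqref{g} and \eqref{kin} bound the increments of $\zeta$ in $C^{1,\beta}$, and of $\log J$ in $L^\infty$, by $C\int g$. These two functions of time are continuous for every solution, by the last sentence of Lemma \ref{ell}. A continuity argument proves the assertions on $\zeta$ and $J$ for small $\delta_1$.

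By \eqref{g}, $\|\int_0^Tm\,dt\|_r\le Cr\delta_1$. Expanding the exponential proves the second bound in \eqref{zeta} for small $\delta_1$, and $|F|\le C\exp\int_0^tm$. Finally, \eqref{dist} follows from \eqref{g} by Gr\"onwall's lemma.
\end{proof}

\subsection{Energy estimates}
We treat a linearized system, so that one estimate serves both for the fixed point argument and for the uniform bounds. Let $\inf\rho_0>0$. Given $(\tilde v,\tilde\Theta)$, let $\eta$ be the flow of $\tilde v$, and put
\[
\tilde L=\Ne\tilde v,\qquad\tilde p=R\rho_0\tilde\Theta/J,\qquad\tilde Q=(\bS(\tilde L)-\tilde p\bI):\tilde L .
\]
Let $\Theta$ solve \eqref{heat} with $\tilde Q$ in place of $\Sigma:L$. Then let $v$ solve \eqref{mom}, with $L=\Ne v$ and $p=R\rho_0\Theta/J$. The initial values are $\theta_0$ and $u_0$. We write $(v,\Theta)=\Xi(\tilde v,\tilde\Theta)$ and $\cE_T^+(v,\Theta)=\cE_T(v,\Theta)+\sup_{t\le T}t^{1/2}\|\Ne v\|_6$.

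\begin{Prop}\label{apriori}
There is $C_0$ with the following property. For every $M$ there is $T_0(M)\in(0,1]$ such that, if $T\le T_0(M)$, $\eta$ is regular and admissible, and $\cE^+_T(\tilde v,\tilde\Theta)\le M$, then
\[
\cE_T^+(v,\Theta)+\sup_{t\le T}t\|\Ne\Theta\|_6\le C_0 .
\]
The constants do not depend on $\inf\rho_0$ and are uniform over reference domains in $\cD_{\delta_0/2}$.
\end{Prop}

\begin{proof}
Constants that depend on $M$ are written $C_M$. By interpolation, $\tilde m=|\tilde L|+|\tilde p|$ satisfies
\[
\|\tilde m\|_2\le C_M,\qquad\|\tilde m\|_3\le C_Mt^{-1/4},\qquad\|\tilde m\|_4^2\le C_Mt^{-3/4}.
\]

\textbf{The temperature.} By \eqref{kin},
\begin{equation}\label{Qt}
|(J\tilde Q)_t|\le C\tilde m\big(|\Ne\tilde v_t|+\rho_0|\tilde\Theta_t|+\tilde m^2\big).
\end{equation}
Hence $\|J\tilde Q\|_{6/5}+t\|(J\tilde Q)_t\|_{6/5}\le C_Mt^{-1/4}(1+t\|\tilde v_t\|_\eta)$. By dyadic summation, the square of this has integral at most $C_MT^{1/2}$. Thus Lemma \ref{lin} applies, and testing with $\Theta$ gives
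\[
\sup_t|\Theta|_\rho^2+\int_0^T\|\Theta\|_\eta^2\le C+C_MT^{1/2}.
\]
By \eqref{Lq}, $t\|\Ne\Theta\|_6\le CN_T[\Theta]+C_MT^{1/4}$. We bound the last term of \eqref{linest} using $\|\tilde L\|_3\|\Ne\Theta\|_6$ and obtain
\[
N_T[\Theta]^2\le C+C_MT^{1/2}\big(1+N_T[\Theta]^2\big).
\]
For small $T$, all the norms of $\Theta$ in the statement are therefore at most $C$.

\textbf{The velocity.} The forcing is $\ell(\phi)=R\int\rho_0\Theta\tr\Ne\phi$. For small $T$,
\[
\|\ell\|_*+t\|\ell_t\|_*\le C\big(|\Theta|_\rho+t|\Theta_t|_\rho+t\|\Theta\|_6\|\tilde L\|_3\big)\le C .
\]
Extend $u_0$ to $H^1(\bM)$, and put $U=u_0\circ\eta$ and $w=v-U$. Then $\|U\|_\eta\le C$ and $\|U_t\|_{3/2}\le C\|\tilde v\|_6\le C_M$. Consequently $|\int\rho_0U_t\cdot w|\le C_M|w|_\rho^{1/2}\|w\|_\eta^{1/2}$. Testing with $w$ and using \eqref{Korn} yields
\[
\tfrac d{dt}|w|_\rho^2+c\|w\|_\eta^2\le C+C_M|w|_\rho^2,\qquad w(0)=0 .
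\]
So $\int_0^t\|v\|_\eta^2\le Ct$ for small $T$. By \eqref{Lq}, $s\|L(s)\|_6\le C(N_t[v]+t^{1/2})$ for $s\le t$. Now \eqref{linest} gives
\[
N_t[v]^2\le Ct+C_Mt^{1/2}\big(N_t[v]^2+t\big).
\]
For small $T$ we conclude that $N_t[v]\le Ct^{1/2}$ and $\|L\|_6\le Ct^{-1/2}$.
\end{proof}

\section{Existence and uniqueness proofs}

\subsection{Stability and uniqueness}
Consider two solutions, indexed by $i=1,2$, with initial densities $\rho_{0,1}$ and $\rho_{0,2}$. In this subsection $m=m_1+m_2$ and $\omega=\omega_1+\omega_2$. Define
\[
G=F_2F_1^{-1},\qquad\Psi=|G-\bI|^2+|G-\bI|^4 .
\]
By \eqref{kin}, $G_t=L_2G-GL_1$. If $G=\bI$ on $[0,t_0]$, then $\Psi\le C\mathcal I^2e^{4\mathcal I}$ for $t\ge t_0$, where $\mathcal I=\int_{t_0}^tm\,ds$. By \eqref{rates}, $\|\mathcal I\|_{24/11}\le Ct^{15/16}$. H\"older's inequality shows that
\begin{equation}\label{Psi}
\|\Psi(t)\|_{24/23}\le Ct^{15/8}\qquad(0\le t\le T)
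\end{equation}
whenever $\int e^{96\mathcal I}\le C$. By \eqref{zeta}, this is the case with $t_0=0$ if both solutions satisfy $\int_0^Tg_i\le\delta_1$. For arbitrary solutions it is the case if $T-t_0$ is small, by the same expansion of the exponential.

\begin{Prop}\label{stab}
Let $(v_i^n,\Theta_i^n)$, $i=1,2$, be two sequences of solutions on $[0,T]$ whose data converge to the same limit in the sense of \eqref{conv}. Suppose that $M_0$, $\cE_T$, the bounds in Definition \ref{def}(a), the constants of Section \ref{sec-ell}, and \eqref{Psi} are uniform in $n$. Then $v_2^n-v_1^n$ and $\Theta_2^n-\Theta_1^n$ tend to zero in $L^2(\tau,T;H^1(\Omega))$ for every $\tau>0$.
\end{Prop}

\begin{proof}
Constants may depend on $T$ and on the uniform bounds. We drop $n$ and write $w=v_2-v_1$, $\vartheta=\Theta_2-\Theta_1$ and $\varrho=\rho_{0,2}-\rho_{0,1}$. The symbols $\Ne$, $\|\cdot\|_\eta$ and $|\cdot|_\rho$ refer to the first solution. Put
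\[
X=|w|_\rho^2,\qquad H=|\vartheta|_\rho^2,\qquad Y=\int\Psi,\qquad W=\int m^2\Psi .
\]
Let $\epsilon_n(t)$ denote any constant multiple of $\|\varrho\|_3^2(\|v_{2,t}\|_6^2+\|\Theta_{2,t}\|_6^2+\|\Theta_2\|_6^2)$. It tends to zero in $L^1(\tau,T)$ for each $\tau>0$.

\textbf{Step 1: The difference equations.} Since $F_j\in L^{12}$, $F_j^{-1}\in L^6$ and $L_i,\nabla_{\eta_i}\Theta_i\in L^6$, both $w$ and $\vartheta$ are test functions for both solutions. We have
\begin{equation}\label{alg}
L_2-L_1=\Ne w-L_2(G-\bI),\qquad G_t=\Ne w-(G-\bI)L_1,
\end{equation}
and $J_2\Sigma_2:\nabla_{\eta_2}\phi=J_1(\Sigma_2\cof G):\Ne\phi$. Moreover $|\cof G-\bI|+|J_2/J_1-1|\le C\Psi^{1/2}$, since $J_2/J_1=\det G$ is bounded. Hence
\[
|p_2-p_1|+\big|\Sigma_2\cof G-\Sigma_1-\bS(\Ne w)\big|\le C\big(m\Psi^{1/2}+\rho_{0,1}|\vartheta|+|\varrho|\Theta_2\big).
\]
Subtract the two equations \eqref{mom} with $\phi=w$. By \eqref{Korn},
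\begin{equation}\label{X}
X'+c\|w\|_\eta^2\le C(X+H+W)+\epsilon_n .
\end{equation}

For the heat flux, let $q_i=\nabla_{\eta_i}\Theta_i$. Then $q_2-q_1=\Ne\vartheta-q_2(G-\bI)$, and so $|q_2\cof G-q_1-\Ne\vartheta|\le C|q_2|\Psi^{1/2}$. The heat sources satisfy
\[
|J_2\Sigma_2:L_2-J_1\Sigma_1:L_1|\le Cm\big(|\Ne w|+m\Psi^{1/2}+\rho_{0,1}|\vartheta|+|\varrho|\Theta_2\big).
\]
We estimate this difference in $L^{6/5}$, using $\|m\|_3\le Ct^{-1/4}$. Subtracting the two equations \eqref{heat} with $\psi=\vartheta$ and using \eqref{rates}, we get
\begin{equation}\label{H}
H'+c\|\vartheta\|_\eta^2\le Ct^{-11/4}\omega^2Y+Ct^{-1/2}\big(\|w\|_\eta^2+H+W+\epsilon_n\big).
\end{equation}

Where $|G-\bI|\le1$, \eqref{alg} gives $|\Psi_t|\le C\Psi^{1/2}(|\Ne w|+m\Psi^{1/2})$. Where $|G-\bI|>1$, we use instead $|G_t|\le Cm|G|\le Cm|G-\bI|$, which gives $|\Psi_t|\le Cm\Psi$. Therefore
\begin{equation}\label{Y}
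Y'\le CY^{1/2}\big(\|w\|_\eta+W^{1/2}\big).
\end{equation}

\textbf{Step 2: The estimate of $W$.} Put $\hat g=t^{-7/8}\omega$, so that $\|m\|_s\le Cs\hat g$ for all $s\ge2$. Let $r\ge1$. Chebyshev's inequality with $s=48r$ gives $|\{m>Kr\hat g\}|\le e^{-48r}$, with $K$ independent of $r$. The integral of $m^2\Psi$ over this set is at most $\|\Psi\|_{24/23}\|m\|_{96}^2e^{-r}$. By \eqref{Psi},
\begin{equation}\label{W}
W\le Cr^2t^{-7/4}\omega^2\big(Y+e^{-r}t^{15/8}\big).
\end{equation}

\textbf{Step 3: A weighted functional.} Set
\[
Z_r=t^{-15/16}X+c_1H+r\,t^{-29/16}Y .
\]
Here $c_1>0$ is so small that the term $\|w\|_\eta^2$ in \eqref{H} is absorbed by the dissipation in \eqref{X}. The weights are decreasing, so their derivatives can be discarded. By \eqref{Y}, for any $c'>0$,
\[
r\,t^{-29/16}Y'\le c't^{-15/16}\big(\|w\|_\eta^2+W\big)+Cr\,t^{-7/8}Z_r .
\]
We also have $t^{-11/4}\omega^2Y\le t^{-15/16}\omega^2Z_r$, and \eqref{W} gives
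\[
t^{-15/16}W\le Cr\,t^{-7/8}\omega^2Z_r+Cr^2e^{-r}t^{-13/16}\omega^2 .
\]
Combining these with \eqref{X} and \eqref{H}, we obtain
\begin{equation}\label{Z}
Z_r'+c\big(\|w\|_\eta^2+\|\vartheta\|_\eta^2\big)\le\Lambda_n(t)\big(rZ_r+r^2e^{-r}\big)+t^{-15/16}\epsilon_n,
\end{equation}
where $\Lambda_n=Ct^{-15/16}\omega^2$. The constants do not depend on $r$. By the last bound in \eqref{rates}, the functions $\Lambda_n$ are equi-integrable on $(0,T)$.

\textbf{Step 4: The initial layer.} For each solution, $|v(\tau)-u_0|_\rho\le\int_0^\tau|v_t|_\rho\le C\tau^{1/2}$, where the weight is its own density. For fixed $\psi\in C_c^\infty(\Omega)$, testing \eqref{heat} with $\Theta-\psi$ gives
\begin{equation}\label{init}
|\Theta(\tau)-\psi|_\rho^2\le|\theta_0-\psi|_\rho^2+C_\psi\tau^{1/2}.
\end{equation}
Such $\psi$ are dense in $L^2(\rho_0\,dx)$. Also $\|\sqrt{\rho_{0,2}}-\sqrt{\rho_{0,1}}\|_3\to0$, while $v_2(\tau)$ and $\Theta_2(\tau)$ are bounded in $L^6$. It follows from \eqref{conv} that $\limsup_nX(\tau)\le C\tau$ and $\lim_{\tau\to0}\limsup_nH(\tau)=0$. Together with \eqref{Psi}, this yields
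\[
\lim_{\tau\to0}\limsup_{n\to\infty}Z_1(\tau)=0 .
\]

\textbf{Step 5: Conclusion.} Divide $[0,T]$ into finitely many intervals, independent of $n$, on each of which $\int\Lambda_n\le1/2$. On the first interval $[0,t_1]$, \eqref{Z} gives
\[
\sup_{[\tau,t_1]}Z_1\le e^{r/2}\Big(rZ_1(\tau)+r^2e^{-r}+\int_\tau^{t_1}t^{-15/16}\epsilon_n\,dt\Big).
\]
Let $n\to\infty$, then $\tau\to0$, and then $r\to\infty$. This shows that $Z_1\to0$ locally uniformly on $(0,t_1]$. The same inequality carries the convergence through the remaining intervals. Integrating \eqref{Z} and letting $n\to\infty$ and then $r\to\infty$, we get $\int_\tau^T(\|w\|_\eta^2+\|\vartheta\|_\eta^2)\to0$. Thus $w,\vartheta\to0$ in $L^2(\tau,T;W^{1,12/7})$. They are bounded in $L^\infty(\tau,T;W^{1,4})$ by \eqref{rates}, and interpolation finishes the proof.
\end{proof}

Uniqueness follows. Suppose two solutions with the same data agree on $[0,t_0]$, where possibly $t_0=0$. Then \eqref{Psi} holds on a longer interval. Proposition \ref{stab}, applied to constant sequences, shows that the solutions agree there.

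\subsection{Solutions with positive H\"older density}
In this subsection $\rho_0\in C^\beta(\overline\Omega)$ and $\inf\rho_0>0$. A solution is called regular if its flow is regular.

\begin{Lem}\label{fix}
A regular solution exists on an interval whose length depends only on $M_0$ and $\|\rho_0\|_{C^\beta}$, uniformly over reference domains in $\cD_{\delta_0/2}$.
\end{Lem}

\begin{proof}
Let $\mathcal K$ be the set of pairs $(\tilde v,\tilde\Theta)$ such that $\cE_T^+(\tilde v,\tilde\Theta)\le2C_0$ when computed with $\eta=\Id$, and $\int_0^Tt^{7/8}\|\tilde v\|_{C^{1,\beta}}^2dt\le1$. This set is nonempty and convex. It is compact in $L^1(0,T;L^2)$, by the Aubin--Lions lemma on $[\tau,T]$ and uniform integrability near $t=0$.

The flow of $\tilde v$ satisfies $\|\eta-\Id\|_{C^{1,\beta}}\le3T^{1/16}$. For small $T$ it is regular and admissible, and the norms computed with $\eta$ and with $\Id$ differ by a factor of at most $2$. Proposition \ref{apriori} with $M=4C_0$ shows that $\Xi(\tilde v,\tilde\Theta)$ satisfies the first condition defining $\mathcal K$. By \eqref{Sch} and the interpolation used in Lemma \ref{ell}, $\|v\|_{C^{1,\beta}}\le C'g\le C'Ct^{-7/8}\omega$, where $C'$ depends on $\|\rho_0\|_{C^\beta}$. The integral in the second condition is therefore $O(T^{1/8})$. So $\Xi(\mathcal K)\subset\mathcal K$ for small $T$.

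If a sequence converges in $\mathcal K$, then by interpolation the velocities converge in $L^1(0,T;C^1)$. The flows then converge in $C([0,T];C^1)$, and the sources $J\tilde Q$ converge weakly in $L^2(0,T;L^{6/5})$. Every limit point of the images solves the limiting linear problem, whose solution is unique. Hence $\Xi$ is continuous, and Schauder's theorem gives a fixed point.

Finally, test \eqref{heat} with the negative part of $\Theta$. Since $\bS(L):L\ge0$ and $\tr L\in L^1(0,T;L^\infty)$, Gr\"onwall's lemma gives $\Theta\ge0$.
\end{proof}

\begin{Lem}\label{cont}
A regular solution on $[0,T^*)$, $T^*<\infty$, extends regularly beyond $T^*$ if $\int_0^{T^*}g\le\delta_1$ and $\sup_{t<T^*}(\|v\|_\eta+|\Theta|_\rho)<\infty$.
\end{Lem}

\begin{proof}
Lemma \ref{flow} applies. Let $\mathsf h(t)=e+[\rho(t)]_{C^\beta(\Omega(t))}$. By \eqref{Sch}, $[\nabla u]_{C^\beta}\le Cg\mathsf h$. We use a logarithmic estimate in the manner of \cite{BKM}. Averaging over balls of radius $s$ gives
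\[
\|\nabla u\|_\infty\le Cs^\beta[\nabla u]_{C^\beta}+Cs^{-3/r}\|\nabla u\|_r .
\]
With $s=\mathsf h^{-1/\beta}$ and $r=\log(1/s)$, \eqref{g} yields $\|\nabla u\|_\infty\le Cg\log\mathsf h$. Now differentiate the H\"older quotient of $\rho$ along two trajectories. Since $\|\dv u\|_\infty\le Cg$, we obtain
\[
\mathsf h(t)\le\mathsf h(0)+C\int_0^tg\,\mathsf h\log\mathsf h\,ds .
\]
So $\mathsf h$ is bounded. Lemma \ref{fix} can therefore be applied at any time $t_0<T^*$, with reference domain $\Omega(t_0)$ and with an existence time independent of $t_0$. By uniqueness, the new solution continues the old one.
\end{proof}

\begin{Lem}\label{unif}
There is $T>0$, independent of $\|\rho_0\|_{C^\beta}$ and $\inf\rho_0$, such that the regular solution exists on $[0,T]$, with $\cE_T\le C_0$ and $\int_0^Tg\le\delta_1/2$.
\end{Lem}

\begin{proof}
A regular solution is a fixed point of $\Xi$. By Lemma \ref{lin}, $t\mapsto\cE_t$ is continuous for $t>0$. By Proposition \ref{apriori}, $\cE_t\le C_0$ for small $t$.

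Suppose $\cE_t\le2C_0$ and $\int_0^tg\le\delta_1$. The flow is then admissible by Lemma \ref{flow}, and \eqref{rates} gives $\cE_t^+\le M$ for a fixed $M$, as well as $\int_0^tg\le Ct^{1/8}$. Choose $T\le T_0(M)$ with $CT^{1/8}\le\delta_1/2$. For $t\le T$ the two assumed bounds improve to $\cE_t\le C_0$ and $\int_0^tg\le\delta_1/2$. A continuity argument and Lemma \ref{cont} complete the proof.
\end{proof}

\subsection{Passage to bounded densities}\label{sec-lim}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose smooth $\rho_0^n\to\rho_0$ a.e., with $1/n\le\rho_0^n\le\|\rho_0\|_\infty+1$. Put $u_0^n=u_0$ and $\theta_0^n=\sqrt{\rho_0/\rho_0^n}\,\theta_0$. For large $n$ these data satisfy \eqref{data} with $M_0+2$, and \eqref{conv} holds. Lemmas \ref{unif} and \ref{flow} give regular solutions on a common interval $[0,T]$, with uniform bounds.

Apply Proposition \ref{stab} to any two subsequences. It shows that $(v^n,\Theta^n)$ is a Cauchy sequence in $L^2(\tau,T;H^1)$ for every $\tau>0$. Let $(v,\Theta)$ be its limit. Since $v^n$ is bounded in $L^\infty(0,T;W^{1,12/7})$ and $F^n$ in $L^\infty(0,T;L^{12})$, we have $\eta^n\to\eta$ in $C([0,T];W^{1,s})$ for every $s<12$.

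The inverses of $\eta^n(t)$ are bounded in $W^{1,6}(\Omega^n(t))$. Hence $|x-x'|\le C|\eta^n(x)-\eta^n(x')|^{1/2}$, and $\eta(t)$ is a homeomorphism. The bounds on $J^n$ and $\zeta^n$ pass to the limit. So does the modulus of continuity of $\zeta^n$, which is uniform by \eqref{zeta} and \eqref{rates}. This proves (a) and (b) of Definition \ref{def}.

On $[\tau,T]\times\Omega$, the functions $(F^n)^{-1}$, $L^n$, $p^n$ and $\nabla_{\eta^n}\Theta^n$ converge in measure and are bounded in $L^6$. They therefore converge in $L^s$ for $s<6$. The time derivatives $v_t^n$ and $\Theta_t^n$ converge weakly in $L^2(\tau,T;W^{1,12/7})$. Consequently \eqref{mom} and \eqref{heat} hold for smooth test functions. The fluxes $J\Sigma F^{-\top}$ and $J\Ne\Theta F^{-\top}$, and the source $J\Sigma:L$, lie in $L^3$. So (d) follows by density.

Lower semicontinuity gives $\cE_T\le C$ and $\int_0^Tg\le\delta_1$. The initial values are attained by the estimates in Step 4 of Proposition \ref{stab}. The remaining bounds follow from \eqref{g}. Uniqueness was proved above, and continuous dependence is Proposition \ref{stab}.
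\end{proof}

\section{Global existence and angular momentum}

We first record two facts valid for every solution. Testing \eqref{mom} with $\mathbf r(\eta)$, $\mathbf r\in\mathcal R$, gives
\begin{equation}\label{cons}
\int\rho_0v_t\cdot\mathbf r(\eta)=0,\qquad\frac d{dt}\int\rho_0v\cdot\mathbf r(\eta)=0 ,
\end{equation}
where we used that $\nabla\mathbf r$ is skew-symmetric. Next, for a.e.\ $t$ the temperature is nonnegative and $C^1$ up to the boundary, and $\Delta\theta\in L^2$. Hence $\int_{\Omega(t)}\Delta\theta=\int_{\Gamma(t)}\partial_n\theta\le0$. Together with \eqref{mom} tested with $v$, this gives
\begin{equation}\label{energy}
\int\rho_0\big(\tfrac12|v|^2+c_v\Theta\big)\le E_0 .
\end{equation}

For regular admissible solutions we may differentiate the equations in time, by Lemma \ref{lin}. Using \eqref{kin} and \eqref{Qt}, we obtain
\begin{equation}\label{Dv}
\langle\rho_0v_{tt},\phi\rangle+\cA(v_t,\phi)=\int\mathbb G:\Ne\phi,\qquad|\mathbb G|\le C\big(m^2+\rho_0|\Theta_t|\big),
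\end{equation}
and
\begin{multline}\label{DT}
\Big|c_v\langle\rho_0\Theta_{tt},\psi\rangle+\kappa\int J\Ne\Theta_t\cdot\Ne\psi\Big|\\
\le C\|m\|_3\big(\|\Ne\Theta\|_6+\|v_t\|_\eta+|\Theta_t|_\rho+\|m\|_4^2\big)\|\psi\|_\eta .
\end{multline}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Use the approximations of Section \ref{sec-lim}, but subtract from $u_0$ its $L^2(\rho_0^n\,dx)$-projection onto $\mathcal R$. By hypothesis this projection tends to zero. For large $n$ the energy is at most $2\varepsilon_0$. We drop the index $n$.

By \eqref{cons}, inequality \eqref{Korn} holds for $v$ and $v_t$ without its last term. As long as $\int_0^tg\le\delta_1$, testing \eqref{mom} and \eqref{heat} with $v,\Theta$ and with $v_t,\Theta_t$ gives
\begin{align}
\|v\|_\eta^2+\|m\|_2^2&\le C\big(|v|_\rho|v_t|_\rho+|\Theta|_\rho^2\big),&\|\Theta\|_\eta^2&\le C\big(|\Theta|_\rho|\Theta_t|_\rho+\|m\|_2^2\|m\|_3^2\big),\label{s1}\\
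|v_t|_\rho^2&\le C\|m\|_2\|v_t\|_\eta,&|\Theta_t|_\rho^2&\le C\big(\|\Theta\|_\eta+\|m\|_2\|m\|_3\big)\|\Theta_t\|_\eta.\label{s2}
\end{align}
For a large constant $K$, define
\[
\mathcal F=|v|_\rho^2+|v_t|_\rho^2+K\big(|\Theta|_\rho^2+|\Theta_t|_\rho^2\big),\qquad\mathsf D=\|v\|_\eta^2+\|v_t\|_\eta^2+\|\Theta\|_\eta^2+\|\Theta_t\|_\eta^2 .
\]
Then $\mathcal F\le C\mathsf D$.

Let $T$ be the time of Lemma \ref{unif}. There is $t_0\in[T/2,T]$ with $\mathsf D(t_0)\le C$. At this time $\|m\|_3+\|\Theta\|_\infty\le C$ by \eqref{rates}, so \eqref{energy} gives $|v|_\rho^2+|\Theta|_\rho^2\le C\varepsilon_0$. Then \eqref{s1} and \eqref{s2} give $\mathcal F(t_0)\le C\varepsilon_0^{1/4}$.

Suppose that $\mathcal F\le\varepsilon_1$ on $[t_0,t]$ and $\int_0^tg\le\delta_1$. By \eqref{s1} and \eqref{six}, $\|m\|_2\le C\mathcal F^{1/2}$ and $\|m\|_6\le C\mathcal F^{1/2}(1+\|m\|_6)$. If $\varepsilon_1$ is small, it follows that
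\begin{equation}\label{s3}
\|v\|_\eta+\|\Theta\|_\eta+\|m\|_6+\|\Ne\Theta\|_6\le C\mathcal F^{1/2}.
\end{equation}
Test \eqref{mom}, \eqref{Dv}, \eqref{heat} and \eqref{DT} with $v$, $v_t$, $\Theta$ and $\Theta_t$ respectively. By \eqref{s3},
\begin{align*}
\tfrac d{dt}\big(|v|_\rho^2+|v_t|_\rho^2\big)+c\big(\|v\|_\eta^2+\|v_t\|_\eta^2\big)&\le C\big(|\Theta|_\rho^2+|\Theta_t|_\rho^2\big)+C\mathcal F\mathsf D,\\
\tfrac d{dt}\big(|\Theta|_\rho^2+|\Theta_t|_\rho^2\big)+c\big(\|\Theta\|_\eta^2+\|\Theta_t\|_\eta^2\big)&\le C\mathcal F\mathsf D .
\end{align*}
Choosing $K$ large and then $\varepsilon_1$ small gives $\mathcal F'+c\mathsf D\le0$. Thus $\mathcal F$ and the integrals of $\mathsf D$ over unit intervals decay exponentially. Since $g\le C\mathsf D^{1/2}$, we get $\int_{t_0}^tg\le C\mathcal F(t_0)^{1/2}\le C\varepsilon_0^{1/8}$.

For small $\varepsilon_0$ both assumed bounds improve strictly. By Lemma \ref{cont} the regular solutions are global, with $\int_0^\infty g\le\delta_1$. Moreover $\cE_{T'}$ is bounded uniformly in $n$ for each $T'<\infty$. We pass to the limit on every $[0,T']$ as in Section \ref{sec-lim}. The decay estimate survives by lower semicontinuity. The convergence of $\eta$ follows from $\|v\|_\infty+\|v\|_{C^{1,\beta}(\Gamma)}\le Cg$.
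\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
We use a virial identity. By \eqref{cons} the center of mass is fixed, and we take it as the origin. Then $|\eta|\le\mathsf d(t):=\sup_{s\le t}\operatorname{diam}\Omega(s)$. Test \eqref{mom} with $\eta$. Since $\mathbf a_0=\int\rho_0\,\eta\times v$ for all $t$,
\[
\frac d{dt}\Big(\int\rho_0\eta\cdot v+(2\mu+3\lambda)|\Omega(t)|\Big)=|v|_\rho^2+3R\int\rho_0\Theta\ge\frac{|\mathbf a_0|^2}{\|\rho_0\|_1\,\mathsf d(t)^2}.
\]
Integrating and using \eqref{energy}, we find $t\,\mathsf d(t)^{-2}\le C(1+\mathsf d(t)+\mathsf d(t)^3)$. As $\mathsf d(t)\ge\mathsf d(0)>0$, the claim follows.
\end{proof}

\section{The temperature near the boundary and the entropy}

Here $(v,\Theta)$ is the solution in Theorem \ref{thm3}, and constants may depend on the solution and on $\tau$. Lemma \ref{flow} applies. By \eqref{rates}, $v$ and $\Theta$ are bounded in $W^{1,4}$ away from $t=0$, so they are continuous on $(0,T]\times\overline\Omega$. Write $\Delta_\eta f=(\Delta(f\circ\eta^{-1}))\circ\eta$ and
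\[
\mathcal Lf=c_v\rho_0J^{-1}f_t-\kappa\Delta_\eta f .
\]

\subsection{A barrier}
Let $\varphi(t)$ solve $-\Delta\varphi=1$ in $\Omega(t)$, with $\varphi=0$ on $\Gamma(t)$. Put $\Phi=\varphi\circ\eta$.

\begin{Lem}\label{bar}
We have $\Phi\simeq d$ and $|\Phi_t|\le Cg\Phi$. For some $d_0>0$, $|\Ne\Phi|\ge c$ wherever $d\le d_0$.
\end{Lem}

\begin{proof}
The function $\hat\varphi=\varphi\circ\zeta$ solves an equation on $\Omega$ whose coefficients, measured in $C^\beta$, depend Lipschitz continuously on $\zeta\in C^{1,\beta}$. The Schauder estimate and \eqref{zeta} give
\[
\|\hat\varphi(t)-\hat\varphi(s)\|_{C^{1,\beta}}\le C\int_s^tg.
\]
Hopf's lemma in $C^{1,\beta}$ domains \cite{Wi} gives $\hat\varphi(0)\simeq d$ and $|\nabla\hat\varphi(0)|\ge c$ near $\Gamma$. Since $\delta_1$ may be chosen as small as we wish at the outset, the same holds for $\hat\varphi(t)$. With \eqref{dist}, this proves the first and last assertions.

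Write $\Phi=\hat\varphi(t,\xi)$, where $\xi=\zeta^{-1}\circ\eta$. Then $|\xi_t|\le C|v-\zeta_t\circ\xi|$. Let $x_0\in\Gamma$ be a nearest point to $x$, so that $v(x_0)=\zeta_t(x_0)$ and $\xi(x_0)=x_0$. By \eqref{g} and \eqref{dist}, both $|v(x)-v(x_0)|$ and $|\zeta_t(\xi(x))-\zeta_t(x_0)|$ are at most $Cg\,d(x)$. Since $\hat\varphi$ vanishes on $\Gamma$, also $|\hat\varphi_t(\xi(x))|\le Cg\,d(x)$. The chain rule completes the proof.
\end{proof}

Put $f^\pm=f\exp(\pm C_1\int_0^tg)$. For $C_1$ large, \eqref{g} and Lemma \ref{bar} give
\begin{equation}\label{signs}
\mathcal L\Theta^+\ge0,\qquad\mathcal L\Theta^-\le C|L|^2,\qquad\mathcal L\Phi^+\ge0,\qquad\Phi_t^-\le0 .
\end{equation}

\subsection{Lower bounds}
We use the following comparison principle. Suppose $f\le\Theta^+$ at time $t_1$, $f\le0$ on $\Gamma$, and $\mathcal Lf\le0$ on $\{f>\Theta^+\}$. Testing with $(f-\Theta^+)_+$ shows that the gradient of this function vanishes. Hence $f\le\Theta^+$ at later times, even in the presence of vacuum.

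Now let $\sigma$ be bounded on $[t_1,t_2]\times\Omega$, with $\sigma\le0$ at $t_1$ and on $\Gamma$. Assume that at each point of $\{\sigma>0\}$ we have $\sigma_t\le C$, $\Delta_\eta\sigma\ge-C$, and either $|\Ne\sigma|\ge c$ or $\Theta\ge c$. Since
\[
\mathcal Le^{K\sigma}=Ke^{K\sigma}\big(\mathcal L\sigma-\kappa K|\Ne\sigma|^2\big),
\]
choosing $K$ large and then $\varepsilon$ small gives
\begin{equation}\label{cmp}
\Theta^+\ge\varepsilon\big(e^{K\sigma}-1\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
Suppose $\theta(t_2,y_0)>0$ with $t_2>0$. Let the closed ball of center $y_0$ and radius $r_1<1/2$ lie in $\Omega(t_2)$. For $t_1$ close to $t_2$, apply \eqref{cmp} with
\[
\sigma=r_1^2\,\frac{t-t_1}{t_2-t_1}-|\eta-y_0|^2 .
\]
The gradient of $\sigma$ is small only near $y_0$, where $\theta\ge c$ by continuity. Thus $\theta(t_2)>0$ in the open ball. As $\Omega$ is connected, at each positive time $\Theta$ is either positive in $\Omega$ or identically zero.

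For small $t$ the first alternative holds, because $\rho_0\theta_0\not\equiv0$. Choose $\psi\in C_c^\infty(\Omega)$ with $\int\rho_0\psi^2>0$. Testing $\mathcal L\Theta^+\ge0$ with Moser's test function $\psi^2/(\Theta^++\varepsilon)$ gives
\[
c_v\frac d{dt}\int\rho_0\psi^2\log(\Theta^++\varepsilon)\ge-\kappa\int J|\Ne\psi|^2\ge-C .
\]
Letting $\varepsilon\to0$ excludes the second alternative at all later times.

By continuity, $\Theta\ge c$ on $[\tau/2,T]\times\{d\ge d_0\}$. For $t_2\in[\tau,T]$, apply \eqref{cmp} on $[t_2/2,t_2]$ with
\[
\sigma=\Phi^--(2-2t/t_2)\sup\Phi .
\]
This gives $\Theta(t_2)\ge c\,d$, uniformly in $t_2$. Finally, $\theta(t)\in C^{1,\beta}(\overline{\Omega(t)})$ for a.e.\ $t$, by the proof of Lemma \ref{ell}. The statement about $\partial_n\theta$ follows.
\end{proof}

\subsection{Upper bounds}

\begin{Lem}\label{gain}
For every $\tau>0$ there is $q>6$ such that $L\in L^\infty(\tau,T;L^q)$.
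\end{Lem}

\begin{proof}
It suffices to prove a uniform bound for the regular approximations. For $N\ge1$ and small $\varepsilon\in(0,1/5]$, let $\chi=\min(1+|v_t|^2,N)^{\varepsilon/2}$. Then $|v_t||\Ne\chi|\le\varepsilon\chi|\Ne v_t|$. Applying \eqref{Korn} to $\chi v_t$ gives, for $\varepsilon$ small,
\[
\cA(v_t,\chi^2v_t)\ge c\|\chi\Ne v_t\|_2^2-C|\chi v_t|_\rho^2 .
\]
We have $\chi^2v_t=\nabla\mathcal H(v_t)$ for a function $\mathcal H$ with Lipschitz gradient and $\mathcal H(v_t)\simeq\chi^2|v_t|^2$. Test \eqref{Dv} with $\chi^2v_t$. For $t\ge\tau/2$, using \eqref{rates},
\begin{align*}
\frac d{dt}\int\rho_0\mathcal H(v_t)&\le C\int\rho_0\mathcal H(v_t)+C\|\chi\|_6^2\|\mathbb G\|_3^2\\
&\le C\int\rho_0\mathcal H(v_t)+C\big(1+\|v_t\|_\eta\big)\big(1+\|\Theta_t\|_\eta\big).
\end{align*}
The last term has bounded integral. Start from a time in $[\tau/2,\tau]$ at which $\|v_t\|_\eta\le C$, and let $N\to\infty$. We obtain $\|\rho_0v_t\|_{2+2\varepsilon}\le C$ on $[\tau,T]$. The pressure is bounded there, so \eqref{Lq} applies with $3q/(q+3)=2+2\varepsilon$.
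\end{proof}

The next lemma uses De Giorgi's method. For its use in entropy bounds with far field vacuum, see Li and Xin \cite{LX}.

\begin{Lem}\label{DG}
Let $0\le t_1<T$ and $\rho_0\ge c\,d^\alpha$ for some $\alpha>0$. Suppose $\Theta(t_1)\le Cd$ and $L\in L^\infty(t_1,T;L^q)$ with $q>6$. Then $\Theta\le C'd$ on $[t_1,T]\times\Omega$.
\end{Lem}

\begin{proof}
For $k$ large, $\vartheta_k=(\Theta^--k\Phi^+)_+$ vanishes at $t_1$. Put
\[
A_k(t)=\{\vartheta_k>0\},\qquad\nu=\frac23-\frac4q>0,\qquad U(k)=\int_{t_1}^T|A_k|^{1+\nu}dt .
\]
Test \eqref{signs} with $\vartheta_k$, and use $\int|L|^2\vartheta_k\le\|L\|_q^2\|\vartheta_k\|_6|A_k|^{5/6-2/q}$. This gives
\[
\sup_t|\vartheta_k|_\rho^2+\int_{t_1}^T\|\vartheta_k\|_\eta^2\,dt\le CU(k).
\]
For $h>k$ we have $\vartheta_k\ge c(h-k)d$ on $A_h$. Hardy's inequality in $\Omega(t)$ and \eqref{dist} give $\|\vartheta_k/d\|_2\le C\|\vartheta_k\|_\eta$. Also $\int_A\rho_0d^2\ge c|A|^{3+\alpha}$ for every measurable $A$, since $|\{d<s\}|\le Cs$. Therefore
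\[
\int_{t_1}^T|A_h|\,dt+\sup_t|A_h|^{3+\alpha}\le C(h-k)^{-2}U(k),
\]
and so $U(h)\le C\big((h-k)^{-2}U(k)\big)^{1+\nu/(3+\alpha)}$. The exponent of $U(k)$ exceeds $1$. Iterating along the levels $k_j=k+K(1-2^{-j})$ with $K$ large shows that $U(k+K)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii) and (iii)]
Since $J\simeq1$, the entropy is bounded exactly when $\Theta\simeq\rho_0^{\gamma-1}$. By part (i) and \eqref{rates}, $\Theta(t)\simeq d$ for a.e.\ $t$. Thus bounded entropy forces $\rho_0^{\gamma-1}\simeq d$.

Conversely, assume $\rho_0^{\gamma-1}\simeq d$. Choose $t_1\in(0,\tau)$ with $\Theta(t_1)\le Cd$. Lemmas \ref{gain} and \ref{DG}, together with part (i), give $\Theta\simeq d$ on $[\tau,T]\times\Omega$. This proves (ii).

In (iii) we have $\theta_0\simeq d$. The upper bound is Lemma \ref{DG} with $t_1=0$. For the lower bound, take
\[
f=\varepsilon e^{-K't}\big(e^{K\Phi^-}-1\big).
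\]
Choose $K$ so large that $\mathcal Lf\le0$ where $d\le d_0$. Where $d\ge d_0$, both $\rho_0$ and $\Phi$ are bounded below, so $\mathcal Lf\le0$ there for $K'$ large. Finally choose $\varepsilon$ so that $f(0)\le\theta_0$. The comparison principle gives $\Theta\ge c\,d$ on $(0,T]\times\Omega$.
\end{proof}

\end{document}
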